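# A direct proof of the modified Zeno product formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the modified Zeno product formula of Exner, Ichinose, Neidhardt and Zagrebnov. It consists of a Cauchy–Schwarz estimate and an integration by parts. It uses no resolvents, no convergence theorem for forms, no weak compactness, and neither Chernoff's theorem nor the Trotter–Kato theorem. The same proof works under a weaker sector condition, and an example shows that this condition is necessary.

## 1. Introduction

Let $H\ge0$ be a self-adjoint operator in a complex Hilbert space $\mathfrak H$, and let $P:\mathfrak H\to\mathfrak h$ be the orthogonal projection onto a closed subspace. Inner products are linear in the first argument. We assume throughout that
$$\mathcal D=\operatorname{dom}\sqrt H\cap\mathfrak h\quad\text{is dense in }\mathfrak h .$$
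Let $T=\sqrt H|_{\mathcal D}$, a closed, densely defined operator from $\mathfrak h$ to $\mathfrak H$. Then $K=T^*T$ is the self-adjoint operator in $\mathfrak h$ associated with the form $\langle\sqrt Hf,\sqrt Hg\rangle$ on $\mathcal D$.

A Borel function $\phi:[0,\infty)\to\mathbb C$ is *admissible* if $|\phi|\le1$, $\phi(0)=1$ and $\phi'(+0)=-i$.

**Theorem 1** (Exner, Ichinose, Neidhardt, Zagrebnov [6]). *Let $\phi$ be admissible with $\operatorname{Im}\phi\le0$. Then for every $f\in\mathfrak h$ and $t_0>0$,*
$$\lim_{n\to\infty}\ \sup_{0\le t\le t_0}\big\|(P\phi(tH/n)P)^nf-e^{-itK}f\big\|=0 .$$

### Earlier proofs

Write $F_\tau=P\phi(\tau H)|_{\mathfrak h}=I-i\tau K_\tau$ for $\tau>0$. The proofs known to me first show that
$$(I+iK_\tau)^{-1}\to(I+iK)^{-1}\quad\text{strongly as }\tau\downarrow0. \tag{1}$$
They then invoke Chernoff's theorem [3, Theorem 1.1], by which (1) is equivalent to the conclusion of Theorem 1. Chernoff's theorem in turn rests on the Trotter–Kato approximation theorem and the $\sqrt n$-lemma of [2]. There are two routes to (1).

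* The original proof [6] constructs two monotone families of forms and applies both the increasing and the decreasing form convergence theorem. Four lemmas follow: a sandwich lemma, convergence for the imaginary part of $\phi$, convergence for an average of its real and imaginary parts, and a factorization that separates the two.
* Kato's method [8] bounds the vectors $(I+iK_\tau)^{-1}f$ and their energies, extracts weakly convergent subsequences, identifies the limits, and upgrades to norm convergence. Ichinose [7] used it for $\phi(x)=(1+ix)^{-1}$. I rely here on the abstract of [7] and on the account in [5, Sections 1 and 3].

### What is new

The main contribution is the proof in Section 2, which bypasses both (1) and Chernoff's theorem. It shows that $K_\tau$ is weakly close to $K$ on all vectors $v$ for which $v$ and $K_\tau v$ are bounded. By the geometric series, the time integrals of the discrete evolution are such vectors. Weak information suffices because $e^{-itK}$ is unitary.

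The proof uses the spectral theorem and one textbook fact [10, Theorem VIII.1]: *if $A$ and $A^*$ are densely defined, then $A^{**}$ is the closure of $A$.* For comparison with proofs that take Chernoff's theorem for granted, a remark after the proof derives (1) from our lemma by a single inequality.

The second contribution is the exact range of validity of the formula. It is not needed for Theorem 1.

**Theorem 2.** *Let $\phi$ be admissible, and consider the condition*
$$\operatorname{Im}\phi\le M\,(1-\operatorname{Re}\phi)\quad\text{on }[0,\infty),\ \text{for some constant }M\ge0. \tag{S}$$

*(a) If (S) holds, so does the conclusion of Theorem 1.*

*(b) If (S) fails, there are $H$ and $P$ as above in a separable space, and $t>0$, such that $(P\phi(tH/n)P)^n$ does not converge to $e^{-itK}$, even weakly.*

The individual devices are classical. The square-root factorization and the energy bound (3) below are of the kind used in Kato's method. The free auxiliary vector in (4) is in the spirit of Prager and Synge [9]. Testing an integrated evolution equation against the domain of the adjoint is the usual notion of weak solution; see [1].

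## 2. Proof of Theorem 1

Put $q=1-\phi$. Admissibility gives $q(x)/x\to i$ as $x\downarrow0$, and $|q(x)|\le Cx$ for all $x\geq 0$ and some constant $C$. Using the principal square root, define bounded operators on $\mathfrak H$ by
$$B_\tau=\sqrt{h_\tau}\,(H),\qquad h_\tau(\lambda)=\frac{q(\tau\lambda)}{i\tau}.$$
Then $K_\tau=PB_\tau^2|_{\mathfrak h}$. Since $h_\tau(\lambda)\to\lambda$ and $|h_\tau(\lambda)|\le C\lambda$, dominated convergence gives
$$B_\tau^*y\to\sqrt H\,y\quad\text{as }\tau\downarrow0,\qquad y\in\operatorname{dom}\sqrt H. \tag{2}$$
The values of $q$ lie in the closed first quadrant, so $|q|\le\operatorname{Re}q+\operatorname{Im}q$. Hence, for $v\in\mathfrak h$,
$$\|B_\tau v\|^2=\tau^{-1}\langle |q|(\tau H)v,v\rangle\le\operatorname{Re}\langle iK_\tau v,v\rangle+\operatorname{Im}\langle iK_\tau v,v\rangle\le2\|K_\tau v\|\,\|v\|. \tag{3}$$

**Lemma.** *For each $g\in\operatorname{dom}K$, the number*
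$$\varepsilon_\tau(g)=\sup\big\{|\langle K_\tau v,g\rangle-\langle v,Kg\rangle| : v\in\mathfrak h,\ \|v\|+\|K_\tau v\|\le1\big\}$$
*tends to $0$ as $\tau\downarrow0$.*

*Proof.* For such $v$ we have $\|v\|\le1$ and, by (3), $\|B_\tau v\|\le1$. For any $y\in\operatorname{dom}\sqrt H$,
$$\langle K_\tau v,g\rangle-\langle v,Kg\rangle=\langle B_\tau v,\,B_\tau^*g-y\rangle+\langle v,\,PB_\tau^*y-Kg\rangle. \tag{4}$$
By Cauchy–Schwarz and (2),
$$\limsup_{\tau\downarrow0}\varepsilon_\tau(g)\le\|Tg-y\|+\|P\sqrt H\,y-T^*Tg\|. \tag{5}$$
Since $P$ is bounded and $\sqrt H$ is self-adjoint, $(P\sqrt H)^*=\sqrt HP^*=T$. So $T^*$ is the closure of $P\sqrt H$. As $Tg\in\operatorname{dom}T^*$, we can therefore choose $y$ to make the right side of (5) arbitrarily small. ∎

*Proof of Theorem 1.* Both $F_\tau$ and $e^{-itK}$ are contractions, so by density we may assume that $f\in\operatorname{dom}K^2$ and $\|f\|=1$. For $0\le s\le t_0$ put
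$$\psi(s)=e^{-isK}f,\qquad u(s)=F_\tau^{\lfloor s/\tau\rfloor}f,\qquad v(s)=\int_0^su(\sigma)\,d\sigma .$$
Here $u$ and $v$ depend on $\tau$. Define the residual
$$r_\tau(s,g)=\langle u(s)-f,g\rangle+\langle v(s),-iKg\rangle,\qquad g\in\operatorname{dom}K .$$

*The residual is small.* At a grid point $s=m\tau$, the geometric series gives
$$iK_\tau v(s)=(I-F_\tau)\sum_{j=0}^{m-1}F_\tau^jf=f-u(s).$$
Thus $\|v(s)\|+\|K_\tau v(s)\|\le t_0+2$ and $r_\tau(s,g)=-i\big(\langle K_\tau v(s),g\rangle-\langle v(s),Kg\rangle\big)$. Until the next grid point, $u$ is constant and $v$ moves by at most $\tau$. By the Lemma,
$$\sup_{0\le s\le t_0}|r_\tau(s,g)|\le(t_0+2)\,\varepsilon_\tau(g)+\tau\|Kg\|\longrightarrow0 . \tag{6}$$
The residual is antilinear in $g$ and bounded by $2\|g\|+t_0\|Kg\|$. The left side of (6) therefore tends to $0$ uniformly for $g$ in any set that is compact in the graph norm of $K$. The curves $\psi([0,t_0])$ and $\psi'([0,t_0])$ are such sets, because $f\in\operatorname{dom}K^2$.

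*The residual controls the error.* We have $\psi'=-iK\psi$, $\psi''=-iK\psi'$ and, off the grid, $v'=u$. Hence
$$r_\tau(s,\psi'(s))=\frac{d}{ds}\Big(\langle v(s),\psi'(s)\rangle-\langle f,\psi(s)\rangle\Big)$$
off the grid. The expression in parentheses is continuous, equals $-1$ at $s=0$, and equals $r_\tau(t,\psi(t))-\langle u(t),\psi(t)\rangle$ at $s=t$. Integrating,
$$\langle u(t),\psi(t)\rangle-1=r_\tau(t,\psi(t))-\int_0^tr_\tau(s,\psi'(s))\,ds .$$
The right side tends to $0$ as $\tau\downarrow0$, uniformly in $t\in[0,t_0]$. Since $\|u(t)\|\le1=\|\psi(t)\|$,
$$\big\|F_\tau^{\lfloor t/\tau\rfloor}f-e^{-itK}f\big\|^2\le2-2\operatorname{Re}\langle u(t),\psi(t)\rangle\longrightarrow0$$
uniformly on $[0,t_0]$. For $t>0$ take $\tau=t/n\le t_0/n$. The case $t=0$ is trivial. ∎

**Remark.** If Chernoff's theorem is taken for granted, everything after the Lemma can be replaced by the following. For $f\in\mathfrak h$, put $v=(I+iK_\tau)^{-1}f$ and $g=(I+iK)^{-1}f$. Since $iK_\tau$ is accretive, $\|v\|^2\le\operatorname{Re}\langle f,v\rangle$, and so $\|v\|+\|K_\tau v\|\le3\|f\|$. Also $\|g\|^2=\operatorname{Re}\langle f,g\rangle$. Therefore
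$$\|v-g\|^2\le\operatorname{Re}\big(\langle f-v,g\rangle+\langle v,f-g\rangle\big)\le|\langle K_\tau v,g\rangle-\langle v,Kg\rangle|\le3\|f\|\,\varepsilon_\tau(g),$$
which gives (1).

## 3. Proof of Theorem 2

**(a)** The hypothesis $\operatorname{Im}\phi\le0$ was used only in (3). Condition (S) says that $\operatorname{Im}q\ge-M\operatorname{Re}q$. As $\operatorname{Re}q\ge0$, it gives
$$|q|\le(2M+1)\operatorname{Re}q+\operatorname{Im}q .$$
Hence $\|B_\tau v\|^2\le(2M+2)\|K_\tau v\|\,\|v\|$. The first term on the right of (5) acquires a factor $\sqrt{M+1}$, and nothing else changes.

**(b)** We pair a high energy, which at time step $\tau_k$ acts like a negative energy, with a positive energy that cancels it.

*Parameters.* Since (S) fails, there are $x_k>0$ with
$$\beta_k:=\operatorname{Im}\phi(x_k)>k\operatorname{Re}q(x_k)\ge0,\qquad k\ge1 .$$
From $|\phi|\le1$ we get $\beta_k^2\le2\operatorname{Re}q(x_k)$, so $\beta_k<2/k$. Consequently
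$$q(x_k)/\beta_k\to-i,\qquad q(\beta_k)/\beta_k\to i .$$
After passing to a subsequence and relabelling, $|q(x_k)+q(\beta_k)|\le3^{-k}\beta_k$. Choose $\tau_k$ to be an integer power of $2$ such that
$$\lambda_k:=\beta_k/\tau_k\in[3^k,\,2\cdot3^k).$$
Then $\tau_k\to0$.

*The operators.* Let $\mathfrak H$ have the orthonormal basis $\{a_k,b_k,c_k:k\ge1\}$, and let $H\geq0$ be the diagonal self-adjoint operator with
$$Ha_k=0,\qquad Hb_k=\lambda_kb_k,\qquad Hc_k=(x_k/\tau_k)\,c_k .$$
Let $\mathfrak h$ be the closed span of the mutually orthogonal vectors
$$f=\sum_{k\ge1}2^{-k}(b_k-a_k),\qquad w_k=a_k+b_k+c_k\quad(k\ge1).$$
They all lie in $\operatorname{dom}\sqrt H$, because $\sum4^{-k}\lambda_k<\infty$. So $\mathcal D$ is dense in $\mathfrak h$.

*The products.* As $\|f\|^2=2/3$ and $\|w_k\|^2=3$, we have $Pb_k=\frac13w_k+\frac32\,2^{-k}f$ and $Pc_k=\frac13w_k$. With $S_k=iK_{\tau_k}$, it follows that
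$$S_kw_k=\tau_k^{-1}P\big(q(\beta_k)b_k+q(x_k)c_k\big)=\gamma_kf+\delta_kw_k,$$
where
$$\gamma_k=\frac32\,2^{-k}\lambda_k\,\frac{q(\beta_k)}{\beta_k},\qquad \delta_k=\lambda_k\,\frac{q(\beta_k)+q(x_k)}{3\beta_k}.$$
Thus $|\gamma_k|\to\infty$ and $|\delta_k|\le1$. Since $S_k$ commutes with $F_{\tau_k}$,
$$\gamma_k\langle F_{\tau_k}^nf,w_1\rangle=\langle F_{\tau_k}^nw_k,S_k^*w_1\rangle-\delta_k\langle F_{\tau_k}^nw_k,w_1\rangle .$$
The right side is bounded uniformly in $n$ and $k$, because $\|S_k^*w_1\|\le C\|Hw_1\|$. Hence
$$\sup_{n\ge0}\,|\langle F_{\tau_k}^nf,w_1\rangle|\longrightarrow0\quad\text{as }k\to\infty. \tag{7}$$

*The group.* Since $w_1\in\operatorname{dom}H\cap\mathfrak h$, we have $w_1\in\operatorname{dom}K$ and $Kw_1=PHw_1$. The function $t\mapsto\langle e^{-itK}f,w_1\rangle$ therefore has derivative $-i\langle f,Hw_1\rangle=-i\lambda_1/2\ne0$ at $t=0$. So it is nonzero at some dyadic rational $t>0$.

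For large $k$, the number $n_k=t/\tau_k$ is an integer, and $n_k\to\infty$. By (7),
$$\big\langle(P\phi(tH/n_k)P)^{n_k}f,w_1\big\rangle\longrightarrow0\ne\langle e^{-itK}f,w_1\rangle .\qquad∎$$

### Two consequences

The functions $(1+ix/m)^{-m}$ satisfy (S) for every integer $m\ge1$. Their imaginary part is nonpositive on some interval $[0,\delta]$, and beyond it their modulus is at most a constant less than $1$. Theorem 1 covers only $m=1,2$.

The function $e^{-ix}$ violates (S) as $x\uparrow2\pi$. So the unmodified Zeno formula $(Pe^{-itH/n}P)^n\to e^{-itK}$, left open in [6], can fail at a fixed time. For an explicit instance, take the same $f$ and $w_k$, let $\tau_k=16^{-k}$, and give $a_k,b_k,c_k$ the energies
$$0,\qquad 3^k,\qquad 2\pi\,16^k-3^k .$$
With $\theta_k=(3/16)^k$, we again have $S_kw_k=\gamma_kf+\delta_kw_k$, now with
$$\gamma_k=\tfrac32\,8^k(1-e^{-i\theta_k})\sim i\,(3/2)^{k+1},\qquad \delta_k=\tfrac23\,16^k(1-\cos\theta_k)\to0 .$$
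The rest of the argument is unchanged.

This example contradicts Theorem 1.1 of [5] as stated in the arXiv version, which asserts the unmodified formula for every $t$. It is consistent with the convergence in $L^2_{\rm loc}(dt)$ proved in [4]. It is also consistent with [6, Theorem 3.1], which assumes $\mathfrak h\subseteq\operatorname{dom}\sqrt H$.
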